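\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,xspace}
\usepackage{mathpazo}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\setcover}{\textsc{set-cover}\xspace}
\newcommand{\pj}{\textsc{pj}\xspace}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Graphs of Polynomials and a Short Proof of the\\ Pass Lower Bound for Semi-Streaming Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

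\begin{document}
\maketitle

\begin{abstract}
Chakrabarti and Wirth proved that, for every constant $c>1$, a randomised
$p$-pass streaming algorithm needs $\Omega(n^c/p^3)$ bits to approximate set
cover on $n$ elements to a factor below $n^{1/(p+1)}/(c(p+1)^2)$. We give a
short, self-contained proof of this theorem, with the same approximation
threshold and with space bound $n^c/(36p(p+1))$. The hard instances are
explicit and have $O(pn^c)$ sets. Their analysis needs only the fact that two
polynomials of degree at most $d$ agree in at most $d$ places. We also prove,
in about a page, the pointer jumping bound that earlier proofs import. A small
change to the instances recovers the corresponding theorem for partial covers.
\end{abstract}

\section{Introduction}

In the problem $\setcover_{n,m}$ we are given $m$ subsets, not necessarily
distinct, whose union is an $n$-element universe $\cX$. We want the least
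number, $\opt$, of these sets that cover $\cX$. In the streaming version,
introduced by Saha \& Getoor~\cite{SG09}, the sets arrive one at a time and an
algorithm may scan the sequence $p$ times. The algorithm is
\emph{semi-streaming} if its memory is limited to
$O(n\poly\{\log n,\log m\})$ bits.

Emek \& Ros\'en~\cite{ER14} showed that the best ratio such an algorithm can
achieve in one pass is about $\sqrt n$. Chakrabarti \& Wirth~\cite{CW16}
treated every number of passes. They gave a $(p+1)n^{1/(p+1)}$-approximation
algorithm and, as their main theorem, a lower bound that matches it up to a
factor $O(p^3)$. Their proof builds incidence geometries, called
\emph{edifices}, out of nested algebraic varieties, and then appeals to a
communication lower bound for pointer jumping on trees~\cite{CCM08}. This
paper proves the same theorem without the geometry and without the appeal.

\subsection{Our Results and Techniques}

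\begin{result}[Main result, formalised as Theorem~\ref{thm:main}]\label{res:main}
For $c>1$, estimating $\opt$ in $p$ passes to a factor below
$n^{1/(p+1)}/(c(p+1)^2)$ takes $\Omega(n^c/p^2)$ bits of space, even with
randomisation, and even when $m=O(pn^c)$.
\end{result}

This contains the main theorem of~\cite{CW16} (Theorem~3.8 there), which has
space bound $\Omega(n^c/p^3)$ and $m=\Theta(n^{cp})$. Beyond the basic
properties of Shannon entropy~\cite{CT06}, the proof assumes nothing. It has
two steps.

The first step is a lower bound for pointer jumping through $p$ layers. We
track one number: the probability mass by which the next pointer exceeds $6/5$
times the uniform distribution. A tangent-line inequality bounds this mass
\emph{linearly} in the entropy lost, and a single recurrence finishes the
argument.

The second step is the reduction. The universe consists of the points
$(x,y_1,\ldots,y_p)$ over a finite field, and the vertices in each layer are
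low-degree polynomials. A pointer from $f$ in layer $i$ to $g$ in layer $i+1$
becomes the set
\[
  \{\,y_i=f(x),\ \ y_{i+1}\ne g(x)\,\}.
\]
Following the pointers, we cover everything except one curve. Any set off the
path meets that curve only where two distinct polynomials agree.

In~\cite{CW16}, the extension to partial covers needs a further construction,
which merges the vertices of ``wide'' edifices. Here it is enough to replace
the condition $y_i=f(x)$ by $y_i-f(x)\in B$, for a set $B$ of suitable size.

\begin{result}[Formalised as Theorem~\ref{thm:partial}]
If an $\eps$ fraction of the universe may stay uncovered, the same space bound
holds for factors below $\min\{n^{1/(p+1)},\eps^{-1/p}\}/(8c(p+1)^2)$.
\end{result}

\subsection{Related Work}

The outline of our reduction comes from Chakrabarti \& Wirth~\cite{CW16}. They
encode a pointer as the difference of two sets, so that a path gives a cover
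of size $p+1$, and they use low-degree curves for the one-pass case.

The closest later work is by Assadi \& Sundaresan~\cite{AS26}, who prove an
$\widetilde\Omega((m/\alpha)(n/\alpha)^{1/p})$ space bound for
$\alpha$-approximation. They already replace the tree by a layered graph, which
keeps $m$ small, and they intersect the sets along the pointer path as we do.
Their reduction is randomised. It is analysed with Chernoff bounds and cites a
pointer chasing bound from~\cite{AN21}. Their theorem applies when
$p\le\alpha\ll\frac1p(n/\log m)^{1/(p+1)}$. For constant $p$ this falls short
of the threshold in Result~\ref{res:main} by a factor $(\log n)^{1/(p+1)}$, as
they point out.

Graphs of polynomials are a classical source of sets with small
intersections~\cite{KS64,NW94}. A universe whose elements consist of a position
in a code and a tuple of symbols also appears in the threshold graphs of
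Karthik \& Livni Navon~\cite{KL21}, in parameterised complexity.

Our pointer jumping proof follows the round-by-round induction of Nisan \&
Wigderson~\cite{NW93}. Yehudayoff~\cite{Yeh20} showed that a change of distance
measure avoids the square root in Pinsker's inequality; his measure is
triangular discrimination. Ours is the well-known hockey-stick
divergence (see~\cite{SV16}). Mao, Yang \& Zhang~\cite{MYZ25} also tolerate a
constant factor above the uniform distribution, within an argument based on
density-restoring partitions. Huang, Mao, Yang \& Zhang~\cite{HMYZ24} have
improved the tree bound of~\cite{CCM08} by a factor of the depth, so we claim
no novelty for the gain from $p^3$ to $p^2$. The contribution here is the
simplicity of the proof.

\section{The Lower Bound}\label{sec:lb}

\paragraph{Model of computation.}
An algorithm with space $s$ keeps $s$ bits of memory between consecutive sets
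of the stream. It has free access to a random string, and its running time is
unrestricted. It is an $\alpha$-approximation, where $\alpha\ge1$, if on each
instance it outputs a number in $[\opt,\alpha\opt]$ with probability at least
$2/3$. Logarithms and entropies are in base $2$, and $z^+=\max\{z,0\}$.

\subsection{Warm Up: A Single Pass}

Let the universe be $\FF_q^2$. The stream lists the graphs of some polynomials
of degree at most $d$, and then the complement of the graph of one such
polynomial $f$. If $f$ was listed, two sets suffice. If it was not, then the
$q$ points of its graph must be covered at most $d$ at a time. A good one-pass
algorithm must therefore remember, for each of $q^{d+1}$ polynomials, whether
it was listed. For $p$ passes we shall use $p$ such families of graphs, each
with its own $y$-coordinate and all with the same $x$-coordinate.

\subsection{Multi-Player Layered Pointer Jumping}

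\begin{definition}
The game $\pj_{p,t}$ is played on layers $V_0,\ldots,V_{p+1}$, where
$V_0=\{v_0\}$, $|V_1|=\cdots=|V_p|=t$, and $V_{p+1}=\{0,1\}$. For
$0\le i\le p$, player $i$ holds a function $\pi_i\colon V_i\to V_{i+1}$. Put
$v_{i+1}=\pi_i(v_i)$. The answer is the bit $v_{p+1}$.

An \emph{$s$-protocol} has $p$ rounds. In each round, players
$p,p-1,\ldots,0$, in this order, broadcast $s$ bits each. The players share
random coins, and the output is determined by the coins and the transcript.
\end{definition}

Fix $\lambda=6/5$. The \emph{excess} of a random variable $W$ over a finite set
$V$ is
\[
  \ex(W)=\sum_{v\in V}\Big(\Pr[W=v]-\frac{\lambda}{|V|}\Big)^+\in[0,1].
\]
We write $\ex(W\mid Z)$ for the excess of the conditional distribution of $W$
given $Z$. This is a function of $Z$.

\begin{lemma}\label{lem:ex}
Let $W$ be a random variable over $V$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
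\item For every $g\colon V\to[0,1]$, we have
  $\EE\,g(W)\le\ex(W)+\frac{\lambda}{|V|}\sum_{v\in V}g(v)$.
\item We have $\ex(W)\le 4(\log|V|-H(W))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from the definition. For (b), the function
$\phi(r)=r\ln r-r+1$ is nonnegative and convex on $[0,\infty)$, and
$\phi'(\lambda)=\ln\lambda$. Its tangent at $\lambda$ therefore gives
$(r-\lambda)^+\ln\lambda\le\phi(r)$. Substitute $r=|V|\Pr[W=v]$ and average
over $v\in V$, to get $\ex(W)\ln\lambda\le(\log|V|-H(W))\ln 2$. Finally,
$\lambda^4>2$.
\end{proof}

\begin{theorem}\label{thm:pj}
If an $s$-protocol solves every instance of $\pj_{p,t}$ with probability at
least $2/3$, then $s\ge t/(36p(p+1))$.
\end{theorem}
\begin{proof}
Choose $\pi_0,\ldots,\pi_p$ independently and uniformly, and fix the coins so
that the success probability remains at least $2/3$. For each $j\in[p]$, have
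player $j-1$ append $v_j$ to its message in round $j$. It can do so, because
$v_{j-1}$ is public by then.

Each message depends only on the speaker's input and the earlier messages. So
the inputs consistent with a transcript prefix form a product set
$R_0\times\cdots\times R_p$, and a message from player $i$ changes only $R_i$.
In particular,
\begin{equation}\label{eq:silent}
  \text{the conditional distribution of $\pi_i$ does not change while player
  $i$ is silent.}
\end{equation}

Let $Z_j$ be the transcript of the first $j$ rounds, which determines $v_j$.
Put $e_j=\EE\,\ex(v_{j+1}\mid Z_j)$. Since $v_1$ is uniform, $e_0=0$. We claim
that
\begin{equation}\label{eq:rec}
  e_j\le e_{j-1}+4\lambda js/t\qquad\text{for } 1\le j\le p.
\end{equation}

Let $Y$ be the transcript up to and including player $j$'s message in round
$j$. For $v\in V_j$, put $g_Y(v)=\ex(\pi_j(v)\mid Y)$. We use
\eqref{eq:silent} twice.
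\begin{itemize}[itemsep=1pt]
\item Player $j$ is silent from the end of $Y$ to the end of $Z_j$. Hence
  $\ex(v_{j+1}\mid Z_j)=g_Y(v_j)$.
\item Player $j-1$ is silent from the end of $Z_{j-1}$ to the end of $Y$. As
  $v_j=\pi_{j-1}(v_{j-1})$, it follows that
  $\ex(v_j\mid Y)=\ex(v_j\mid Z_{j-1})$.
\end{itemize}
Applying Lemma~\ref{lem:ex}(a) to $v_j$, conditionally on $Y$, now gives
\[
  e_j=\EE\,g_Y(v_j)\le e_{j-1}+\frac{\lambda}{t}\sum_{v\in V_j}\EE\,g_Y(v).
\]
By Lemma~\ref{lem:ex}(b) and the subadditivity of entropy,
\[
  \sum_{v\in V_j}\EE\,g_Y(v)
  \le4\sum_{v\in V_j}\big(\log|V_{j+1}|-H(\pi_j(v)\mid Y)\big)
  \le4\big(H(\pi_j)-H(\pi_j\mid Y)\big)=4\,I(\pi_j;Y).
\]
Let $\pi_{-j}$ denote the other players' inputs, which are independent of
$\pi_j$. Given $\pi_{-j}$, the prefix $Y$ is determined by the first $j$
messages of player $j$. These have $s$ bits each, since that player appends
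nothing in rounds $1,\ldots,j$. Thus
$I(\pi_j;Y)\le I(\pi_j;Y\mid\pi_{-j})\le H(Y\mid\pi_{-j})\le js$, which proves
\eqref{eq:rec}.

To finish, condition on $Z_p$ and apply Lemma~\ref{lem:ex}(a) to the bit
$v_{p+1}$, with $g$ the indicator of the protocol's output. Summing
\eqref{eq:rec} over $j$, we obtain
\[
  \frac23\le\frac\lambda2+e_p\le\frac35+\frac{12\,p(p+1)s}{5t},
\]
which rearranges to the stated bound.
\end{proof}

\subsection{Reduction to Set Cover via Polynomials}

\begin{theorem}\label{thm:red}
Let $p,d,t$ be positive integers and $q$ a prime power, with $q>d(p+1)$ and
$t\le q^{d+1}$. Let $n\ge q^{p+1}$ and $m\ge n+pt+1$. Suppose that a $p$-pass
algorithm for $\setcover_{n,m}$ distinguishes $\opt\le p+1$ from $\opt\ge q/d$
with probability at least $2/3$. Then its space is at least $t/(36p(p+1))$.
\end{theorem}
\begin{proof}
Take a universe $\cX\supseteq\FF_q^{p+1}$ of size $n$. Identify each of
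$V_1,\ldots,V_p$ with a set of $t$ distinct polynomials over $\FF_q$ of degree
at most $d$. For $1\le i\le p$ and $f\in V_i$, define
\begin{equation}\label{eq:X}
  X_i(f)=\{(x,y_1,\ldots,y_p)\in\FF_q^{p+1}:\ y_i=f(x)\}.
\end{equation}
For the two outer layers, put $X_0(v_0)=X_{p+1}(0)=\cX$ and
$X_{p+1}(1)=\varnothing$. Given an instance of $\pj_{p,t}$, player $i$ forms
the sets
\[
  S_i(v)=X_i(v)\setminus X_{i+1}(\pi_i(v)),\qquad v\in V_i.
\]
These are $pt+1$ sets in all. To ensure feasibility, player $0$ adds all $n$
singletons, repeating one of them until there are $m$ sets.

Suppose that $v_{p+1}=1$. Every point lies in $X_0(v_0)$ and none lies in
$X_{p+1}(v_{p+1})$. So every point lies in
$X_i(v_i)\setminus X_{i+1}(v_{i+1})=S_i(v_i)$ for some $0\le i\le p$. Hence
$\opt\le p+1$.

Suppose that $v_{p+1}=0$. Consider the $q$ points of the curve
\[
  \Gamma=\{(x,v_1(x),\ldots,v_p(x)):\ x\in\FF_q\}.
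\]
It lies in $X_i(v_i)$ for all $0\le i\le p+1$, so each set $S_i(v_i)$ misses it.
Every other set is a singleton, or is contained in some $X_i(f)$ with
$1\le i\le p$ and $f\ne v_i$. The latter meets $\Gamma$ only where
$f(x)=v_i(x)$, that is, in at most $d$ points. Hence $\opt\ge q/d$.

The players run the algorithm on the sets of players $p,p-1,\ldots,0$, in this
order, each broadcasting the memory state after its own part. An algorithm
with space $s$ thus yields an $s$-protocol for $\pj_{p,t}$, and
Theorem~\ref{thm:pj} applies.
\end{proof}

\subsection{The Tradeoff Between Passes and Approximation}

\begin{theorem}[Main result]\label{thm:main}
Let $c>1$ and $p\ge1$. Let $n=q^{p+1}$ for a prime power $q$, and let
$m\ge(p+1)\ceil{n^c}$. Every randomised $p$-pass $\alpha$-approximation
algorithm for $\setcover_{n,m}$ with
\[
  \alpha<\frac{n^{1/(p+1)}}{c(p+1)^2}
\]
uses at least $n^c/(36p(p+1))$ bits of space.
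\end{theorem}
\begin{proof}
Put $d=\ceil{c(p+1)}-1$ and $t=\ceil{n^c}$. Since $d+1\ge c(p+1)$, we have
$t\le q^{d+1}$. Since $t\ge n+1$, we have $m\ge n+pt+1$. Since $d<c(p+1)$, we
have $p+1\le\alpha(p+1)<q/d$. So the algorithm distinguishes $\opt\le p+1$ from
$\opt\ge q/d$, and Theorem~\ref{thm:red} applies.
\end{proof}

The sizes $n=q^{p+1}$ are those used in~\cite{CW16}, and our range of $m$
includes their $m=\Theta(n^{cp})$. We record three consequences.

\begin{enumerate}[itemsep=1pt]
\item Taking $c=1.01$ shows that no $p$-pass semi-streaming algorithm achieves
the ratio $0.99\,n^{1/(p+1)}/(p+1)^2$.

\item For fixed $p$ and $c$, the bound $\Omega(n^c/p^2)$ holds for \emph{all}
large $n$. Let $q$ be the largest prime not exceeding $n^{1/(p+1)}$, so that
$q=(1-o(1))n^{1/(p+1)}$ by the prime number theorem. Apply
Theorem~\ref{thm:red} with the same $d$ and with $t=\ceil{q^{c(p+1)}}$. The
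strict inequality $d<c(p+1)$ absorbs the loss in $q$.

\item A semi-streaming $O(\log n)$-approximation needs
$\Omega(\log n/\log\log n)$ passes. Indeed, let $n$ be large and suppose that
$p+1\le\log n/(4\log\log n)$. Apply Theorem~\ref{thm:red} with $d=4(p+1)$, with
$t=n^2$, and with $q$ the largest power of two not exceeding $n^{1/(p+1)}$.
The gap $q/(d(p+1))$ is at least $\log^2n$, and the space bound is
$\Omega(n^2/\log^2n)$.
\end{enumerate}

\section{Partial Covers}

A \emph{$(1-\eps)$-cover} is a subcollection that misses at most $\eps n$
elements. Following~\cite{ER14,CW16}, we compare its size with $\opt$, the size
of the best total cover. The next theorem contains Theorem~4.4 of~\cite{CW16}.

\begin{theorem}\label{thm:partial}
Let $c,p,q,n,m$ be as in Theorem~\ref{thm:main}. Let $0<\eps\le\frac12$ and
$\mu=\min\{n^{1/(p+1)},\eps^{-1/p}\}$. Suppose that, with probability at least
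$2/3$, a $p$-pass algorithm outputs the size of some $(1-\eps)$-cover with at
most $\alpha\opt$ sets, where $1\le\alpha<\mu/(8c(p+1)^2)$. Then its space is
at least $n^c/(36p(p+1))$.
\end{theorem}
\begin{proof}
Put $d=\ceil{c(p+1)}\le\frac32c(p+1)$, $t=\ceil{n^c}\le q^d$, and
$b=\ceil{2q/\mu}$. Since $2\le\mu\le q$, we have $b\le q$, and
$\rho:=q/(\mu b)$ lies in $[\frac13,\frac12]$. Fix $B\subseteq\FF_q$ with
$|B|=b$. Repeat the construction in Theorem~\ref{thm:red}, using only
polynomials with zero constant term, and replacing the condition in
\eqref{eq:X} by $y_i-f(x)\in B$.

If $v_{p+1}=1$, then $\opt\le p+1$ as before, so a correct output is less than
$\mu/(8c(p+1))$.

If $v_{p+1}=0$, then the sets $S_i(v_i)$ miss the thickened curve
\[
  \Gamma=\{(x,v_1(x)+\beta_1,\ldots,v_p(x)+\beta_p):\
  x\in\FF_q,\ \beta_1,\ldots,\beta_p\in B\},
\]
which has $qb^p$ points. A point of $\Gamma$ lies in $X_i(f)$ only if
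$v_i(x)-f(x)=\beta-\beta_i$ for some $\beta\in B$. When $f\ne v_i$, the
polynomial $v_i-f$ is nonconstant, so each choice of
$\beta,\beta_1,\ldots,\beta_p$ allows at most $d$ values of $x$. Thus no set of
the instance has more than $db^{p+1}$ points of $\Gamma$. As $\eps\le\mu^{-p}$,
the size of every $(1-\eps)$-cover is at least
\[
  \frac{qb^p-\eps q^{p+1}}{db^{p+1}}
  \ge\frac{\mu}{d}\,\rho(1-\rho^p)
  \ge\frac{\mu}{d}\,\rho(1-\rho)
  \ge\frac{2\mu}{9d}
  >\frac{\mu}{8c(p+1)}.
\]
The output therefore determines $v_{p+1}$, and Theorem~\ref{thm:pj} applies as
before.
\end{proof}

\section{Discussion}

It is worth seeing where the difficulty of the original construction has gone.
In~\cite{CW16}, the equation that fixes $y_i$ involves a linear form in the
earlier coordinates, together with a monic polynomial whose degree depends on
$i$. Showing that two such systems have few common solutions takes a
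linear independence argument and a case analysis. In \eqref{eq:X} the
coordinates $y_i$ do not interact, and only root counting remains.

Nothing is lost by this. Label the tree vertex $(f_1,\ldots,f_i)$ with the set
$X_1(f_1)\cap\cdots\cap X_i(f_i)$. A leaf then has $q$ points, and it shares at
most $d$ of them with any vertex off its path to the root. This is an edifice
of arity $q^{d+1}$, whereas Theorem~3.5 of~\cite{CW16} gives arity
$q^{d+1}(1-1/q)$ for the same intersection bound.

Our argument does not replace the theorem of Assadi \&
Sundaresan~\cite{AS26}. For small $\alpha$ their space bound is superlinear in
$m$, and their range of $\alpha$ is wider than ours once
$(\log m)^{1/(p+1)}\ll p$. Nor does it narrow the $\Theta(p^3)$ gap between the
ratio in Theorem~\ref{thm:main} and the ratio $(p+1)n^{1/(p+1)}$ achieved
in~\cite{CW16}.

\end{document}
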